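# Estimating $n$ when the success probabilities are unknown and unequal: optimal rates and posterior analysis

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the estimation of the number $n$ of independent Bernoulli trials from $k$ i.i.d. copies of their sum. In contrast to the binomial $(n,p)$ problem, each trial may have its own unknown success probability in an interval $[a,b]$. We determine the minimax accuracy up to constant factors for every sample size. For a fixed ratio $b/a>1$, exact recovery of $n$ takes
$$k=\exp\Big((1+o(1))\,\frac{\log(n)\log(n/b)}{\gamma}\Big),\qquad \gamma=\log\frac{\sqrt b+\sqrt a}{\sqrt b-\sqrt a},$$
observations. This quasi-polynomial cost arises for typical success probabilities as well as in the worst case. For polynomial sample sizes, the minimax relative error passes through an infinite sequence of plateaus, whose heights we compute exactly. We also show that a Dirichlet process posterior attains the minimax rate. It adapts to the true spread of the success probabilities, and it recovers $n$ at a nearly optimal polynomial sample size if they take only finitely many values.

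## 1. Introduction

Inference on a population size from repeated incomplete counts is usually based on the $\mathrm{Bin}(n,p)$ distribution with both parameters unknown. The problem goes back to Student (1919) and Fisher (1941). Estimators were proposed by Olkin, Petkau and Zidek (1981), Carroll and Lombard (1985), Raftery (1988) and DasGupta and Rubin (2005), and Hall (1994) explained their instability for small $p$.

Schmidt-Hieber et al. (2021), motivated by the counting of fluorescent molecules, determined how much data the problem requires. They showed that $n$ cannot be recovered consistently if $k\lesssim(n/p)^2$. For $np\asymp1$, they also showed that the posterior finds $n$ once $k$ exceeds $n^4$ by logarithmic factors.

This theory assumes that all $n$ individuals are equally easy to detect. In applications they are not. Animals differ in their detectability (Otis et al., 1978), and the brightness of a molecule depends on its orientation (Zhang, 2026). Each observation is then distributed as
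$$X=B_1+\dots+B_n,\qquad B_j\sim\mathrm{Bernoulli}(p_j)\ \text{independent},\tag{1.1}$$
where $n$ and $p_1,\dots,p_n$ are unknown and stay the same in all $k$ repetitions.

Binomial methods aim at the wrong target in this Poisson binomial model. For example, Student's moment estimator, which centers the Bernstein–von Mises theorem of Schmidt-Hieber et al. (2021), converges to $(\sum p_j)^2/\sum p_j^2$. This is smaller than $n$ unless all $p_j$ agree.

Some restriction on (1.1) is unavoidable, since an additional trial with success probability $t$ changes the law of the data by at most $kt$ in total variation. We assume only that $a\le p_j\le b$ for some $0<a<b\le1$. The sample maximum then finds $n$ after about $a^{-n}$ observations. To our knowledge, it has not been known where the true cost lies between this exponential upper bound and the polynomial lower bound inherited from the binomial model.

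We make three contributions. We (i) determine the sample complexity and the minimax rate, (ii) construct a posterior that attains this rate adaptively, and (iii) prove matching lower bounds at individual parameter values.

**Ad (i).** The first $L$ moments of $X$ determine $n$ only up to an explicit ambiguity, and each further moment multiplies the required sample size by about $n/(bL)$. Theorem 1 makes this precise through non-asymptotic upper and lower bounds. Theorem 2 deduces the minimax rate.

As an illustration, let $n\le N$, $b\asymp1/N$ and $b/a=2$. The shortest fixed-length confidence interval for $n$ then behaves as follows.

| sample size | $1\ll k\ll N^2$ | $N^2\ll k\ll N^4$ | $N^4\ll k\ll N^6$ | $N^6\ll k\ll N^8$ |
|---|---|---|---|---|
| asymptotic length | $N/2$ | $N/9$ | $N/50$ | $N/289$ |

No polynomial sample size makes the relative error vanish. Exact recovery occurs at $\log k\sim(2/\gamma)\log^2N\approx1.13\log^2N$.

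**Ad (ii).** We keep the polynomial prior mass condition on $n$ used by Schmidt-Hieber et al. (2021) and draw the $p_j$ from a Dirichlet process. Theorem 3 is an oracle inequality for the posterior of $n$. Its bias term depends on the true success probabilities and vanishes if they take few distinct values.

**Ad (iii).** One might suspect that the quasi-polynomial cost is caused by contrived parameters. Theorem 4 shows that it occurs, with the same constant $1/\gamma$, when the $p_j$ are sampled from any density that is bounded below. If there are only $m$ types of individuals, the cost is instead $(n/b)^{2m+1}$, up to logarithmic factors.

**Outline.** Section 2 states the results and compares them with related work. Section 3 proves Theorems 1 and 2 and contains three auxiliary results on Poisson binomial laws. Theorems 3 and 4 are proved in the supplement.

## 2. Asymptotic results

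A *configuration* is a finite list $\mathbf p=(p_1,\dots,p_n)$ of numbers in $(0,1]$, and $|\mathbf p|=n$ is its length. We write $P_{\mathbf p}$ for the law of (1.1) and observe $\mathbf X^k=(X_1,\dots,X_k)$, drawn i.i.d. from $P_{\mathbf p}$. For $0<a<b\le1$, let
$$\mathcal M_N(a,b)=\{\mathbf p:\ 1\le|\mathbf p|\le N,\ a\le p_j\le b\text{ for all }j\}.$$

For $d\in\mathbb N$, let $k^*(d)$ be the smallest $k\ge1$ for which some real-valued estimator satisfies
$$\mathbb P_{\mathbf p}\big(|\hat n-n|<d/2\big)\ge3/4\qquad\text{for all }\mathbf p\in\mathcal M_N(a,b).$$
Thus $k^*(1)$ is the sample size needed for exact recovery. The minimax accuracy is $d^*(k)=\min\{d\in\mathbb N:k^*(d)\le k\}$. A constant estimator shows that $d^*(k)\le N$.

With $\gamma$ as in the abstract and $T_L$ the Chebyshev polynomial of degree $L$, put
$$\tau_L=T_L\Big(\frac{b+a}{b-a}\Big)=\cosh(L\gamma),\qquad \Delta_L=\frac{2N}{1+\tau_L},\qquad \kappa_L=\frac{(N/b)^L}{L!}.\tag{2.1}$$
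Note that $Ne^{-L\gamma}\le\Delta_L\le4Ne^{-L\gamma}$ and that $\kappa_L$ is non-decreasing for $0\le L\le N$.

**Sample complexity.** The first result identifies $\Delta_L$ as the ambiguity left by $L$ moments and $\kappa_L$ as the price of the $L$-th moment.

**Theorem 1.** *For every $\varepsilon\in(0,1/2]$ there is a constant $C=C(\varepsilon)$ such that the following holds for all $N,L,d\in\mathbb N$ and $0<a<b\le1$.*

*(i) If $L\le N$ and $d\ge(1+\varepsilon)\Delta_L$, then $k^*(d)\le\lceil C^L\kappa_L/d^2\rceil$.*

*(ii) If $L\le\varepsilon N/16$, $a\le1-\varepsilon$ and $d\le(1-\varepsilon)\Delta_{L-1}$, then $k^*(d)\ge C^{-L}\kappa_L/d^2$.*

The upper bound is attained by an explicit affine function of the first $L$ empirical factorial cumulants, given in (3.2). In the setting of the next theorem, the factors $C^{\pm L}$ affect the attainable accuracy only through constants. Define the number of affordable moments by
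$$\ell=\max\{0\le L\le N:\ \kappa_L\le k\}.$$

**Theorem 2 (minimax rate).** *Fix $\varepsilon\in(0,1/2]$. Let $N\to\infty$, and let $a,b,k$ depend on $N$ in any way such that $1+\varepsilon\le b/a\le N^{2-\varepsilon}$.*

*(i) With constants depending only on $\varepsilon$,*
$$d^*(k)\asymp1+Ne^{-\gamma\ell}.$$

*(ii) The sample size for exact recovery satisfies*
$$\log k^*(1)=(1+o(1))\,\gamma^{-1}\log(N)\log(\gamma N/b).$$

*(iii) If $b/a$ and $L\ge0$ are fixed and $\kappa_L\ll kN^2\ll\kappa_{L+1}$, then*
$$d^*(k)/N\to1/\cosh^2(L\gamma/2).$$

The case $b=1$, in which only a lower bound on the $p_j$ is assumed, is included. The excluded range $b/a>N^{2-\varepsilon}$ describes populations in which a single individual can be far more visible than all others together. We do not determine the rate there.

Theorem 1 also shows how much heterogeneity the binomial theory tolerates. Let $b\le1/2$ and $b/a-1\asymp N^{-\sigma}$, where $\sigma>0$ and $1/\sigma\notin\mathbb N$. Then $e^\gamma\asymp N^\sigma$, so $L=\lceil1/\sigma\rceil$ satisfies $\Delta_L\to0$ and $\Delta_{L-1}\to\infty$. Hence
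$$k^*(1)\asymp(N/b)^{\lceil1/\sigma\rceil}.$$
The binomial sample size $(N/b)^2$ is thus sufficient for $\sigma>1/2$ and insufficient for $\sigma<1/2$.

**Posterior contraction.** Let $p_*\in(0,1)$ be a lower bound for the success probabilities. Draw $n$ from a prior on $\mathbb N$ satisfying
$$\Pi_n(n)\ge\beta n^{-\alpha}\qquad\text{for all }n,$$
where $\alpha>1$ and $\beta>0$. Independently, draw $G$ from the Dirichlet process whose base measure is the uniform probability distribution on $[p_*,1]$. Given $n$ and $G$, let $p_1,\dots,p_n$ be i.i.d. from $G$. The resulting prior $\Pi$ involves no upper bound on $n$ or on the $p_j$.

Let the true configuration $\mathbf p^0$ have $n_0$ entries, all in $[p_*,b]$. In this paragraph, $\kappa_L$ and $\ell$ are evaluated at $N=n_0$. Put $K=b/p_*$, $\Lambda=\log(kn_0/p_*)$ and
$$\chi_m=\min_{t_1,\dots,t_m\in[p_*,b]}\ \sum_{j=1}^{n_0}\prod_{i=1}^m\Big(1-\frac{p_j^0}{t_i}\Big)^2.$$

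**Theorem 3.** *There is a constant $C=C(\alpha,\beta)$ with the following property. If $k\ge2$, $3\le2m+1\le n_0$ and*
$$\delta_m:=(CK)^{2m+1}\Lambda\sqrt{\kappa_{2m+1}/k}\le n_0,$$
*then*
$$\mathbb E_{\mathbf p^0}\big[\Pi\big(|n-n_0|>K\chi_m+\delta_m\mid\mathbf X^k\big)\big]\le5/k.$$

**Corollary 1.** *Let $n_0\to\infty$ and suppose that $K$ stays bounded.*

*(i) Let the entries of $\mathbf p^0$ lie in $[a,b]\subset[p_*,1]$, with $b/a>1$ fixed. There are constants $C'$ and $\ell_0$ such that, for large $n_0$ and $\ell\ge\ell_0$,*
$$\mathbb E_{\mathbf p^0}\big[\Pi\big(|n-n_0|>C'n_0e^{-\gamma\ell}\mid\mathbf X^k\big)\big]\le5/k.$$
*In particular, $\mathbb E_{\mathbf p^0}[\Pi(n\ne n_0\mid\mathbf X^k)]\to0$ if $\log k\ge(1+\eta)\gamma^{-1}\log(n_0)\log(n_0/b)$ for a fixed $\eta>0$.*

*(ii) Let $\mathbf p^0$ have at most $m$ distinct entries, with $m$ fixed. Then $\mathbb E_{\mathbf p^0}[\Pi(n\ne n_0\mid\mathbf X^k)]\to0$ if $k/\log^2k\gg(n_0/b)^{2m+1}$.*

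The exponent $\gamma$ in (i) belongs to the true range $[a,b]$, which does not enter the prior. It suffices to know the order of magnitude of the success probabilities.

**Lower bounds at a given configuration.** Let $H^2(P,Q)=\sum_x(\sqrt{P(x)}-\sqrt{Q(x)})^2$. Suppose that $|\mathbf p'|-|\mathbf p|=d$, and that some estimator has error less than $d/2$ with probability at least $3/4$ under both configurations. Then $1/2\le\mathrm{TV}(P_{\mathbf p}^k,P_{\mathbf p'}^k)\le\sqrt k\,H(P_{\mathbf p},P_{\mathbf p'})$, so
$$k\ge\frac1{4H^2(P_{\mathbf p},P_{\mathbf p'})}.\tag{2.2}$$
The following theorem therefore shows that both sample sizes in Corollary 1 are essentially necessary, even for deciding between the truth and one known alternative.

**Theorem 4 (local lower bounds).** *Fix $\theta\in(0,1)$ and let $a=\theta b$, where $b\in(0,1]$ may depend on $n$.*

*(i) Let $p_j=bU_j$ for $j\le n$, where the $U_j$ are i.i.d. with a fixed density on $[\theta,1]$ that is bounded away from zero. Let $\log(1/b)=O(\log n)$ and $\eta\in(0,1)$. With probability tending to one, there is $\mathbf p'\in[a,b]^{n+1}$ such that*
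$$H^2(P_{\mathbf p},P_{\mathbf p'})\le\exp\big(-(1-\eta)\gamma^{-1}\log(n)\log(n/b)\big).$$

*(ii) Fix $\theta<u_1<\dots<u_m<1$. There are constants $M_0$ and $C$ such that, if $\mathbf p$ has length $n$ and consists of the values $bu_1,\dots,bu_m$, each repeated at least $M_0$ times, then some $\mathbf p'\in[a,b]^{n+1}$ satisfies*
$$H^2(P_{\mathbf p},P_{\mathbf p'})\le C(b/n)^{2m+1}.$$

The case $m=1$ measures the value of the binomial assumption. If the data are $\mathrm{Bin}(n,p)$ with $np\asymp1$, about $n^4$ observations determine $n$ when homogeneity is known. About $n^6$ are necessary and sufficient when it is not.

**Results for related problems.** Zhang (2026) considers model (1.1) with $\max p_j/\min p_j\le2$ for photon counting. That paper observes that two moments separate counts up to eight, in agreement with $\Delta_2=N/9$, and obtains sample sizes for two to five emitters by simulation.

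In capture–recapture studies, individuals are marked and the data are richer than here. Link (2003) shows that heterogeneity can nevertheless destroy identifiability. Johndrow, Lum and Manrique-Vallier (2016) propose counting only the individuals whose detection probability exceeds a threshold.

A Poisson binomial *law* can be learned in total variation from a number of samples that does not depend on $n$ (Daskalakis, Diakonikolas and Servedio, 2015). Estimating all of its *parameters* can require exponentially many (Diakonikolas, Kane and Stewart, 2016). The latter lower bound also uses Chebyshev polynomials to match power sums, but it does not address the number of trials.

Pairing polynomial approximation with moment matching is an established strategy, and our use of it is modeled on the support size problem of Wu and Yang (2019). In that problem, each individual supplies its own count and the moments are matched by priors. Here only the total is observed, and the matching must be achieved by lists with integer multiplicities.

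## 3. Proofs and auxiliary results

**Outline and comments.** Write $s_r(\mathbf p)=\sum_jp_j^r$ and
$$\varphi_{\mathbf p}(z)=\mathbb E_{\mathbf p}(1+z)^X=\prod_j(1+p_jz).$$
For any polynomial $\psi$ with $\psi(0)=1$, define $s_r(\psi)$ by the expansion
$$\log\psi(z)=\sum_{r\ge1}(-1)^{r-1}s_r(\psi)\,z^r/r\tag{3.1}$$
near zero. Then $s_r(\varphi_{\mathbf p})=s_r(\mathbf p)$. The task is to extrapolate from $s_1,s_2,\dots$ to $s_0=n$.

The upper bound rests on Lemma 1, which controls $s_1,\dots,s_L$ through the generating function on a circle of suitable radius. The lower bound has two ingredients. Lemma 2 constructs lists of different lengths with equal power sums, using only $O(L)$ more points than would be needed if real multiplicities were allowed. Lemma 3 converts equal power sums into a Hellinger bound. A total variation bound would lose half of the exponent at this step. The lemmas are stated and proved at the end of this section.

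### Proof of Theorem 1

**Upper bound.** We may assume $d\le N$. Let $T(t)=T_L\big(\frac{a+b-2t}{b-a}\big)$ and
$$W(t)=\frac{\tau_L-T(t)}{1+\tau_L}=\sum_{r=1}^L\pi_rt^r.$$
There is no constant term because $T(0)=\tau_L$. With $\hat\varphi(z)=k^{-1}\sum_i(1+z)^{X_i}$, define
$$\hat n=\frac{\Delta_L}2+\sum_{r=1}^L\pi_r\,s_r(\hat\varphi).\tag{3.2}$$

On $[a,b]$ we have $1-2/(1+\tau_L)\le W\le1$. Hence $\sum_r\pi_rs_r(\mathbf p)=\sum_jW(p_j)$ lies in $[n-\Delta_L,n]$. Since $\Delta_L/2\le d/2-\varepsilon d/3$, it suffices to show that
$$\mathcal E:=\Big|\sum_{r=1}^L\pi_r\big(s_r(\hat\varphi)-s_r(\mathbf p)\big)\Big|<\varepsilon d/3$$
with probability at least $3/4$.

For $L=1$, we have $\pi_1=1/b$ and $s_1(\hat\varphi)$ is the sample mean. Then $\mathbb E\,\mathcal E^2\le\kappa_1/k$, and Markov's inequality gives the claim.

Let $L\ge2$. The zeros of $T$ lie in $[a,b]$, so $|T(t)|\le2^{L-1}(4b/(b-a))^L$ on the complex circle $|t|=b$. Also, $\tau_L\ge(\cosh\gamma)^L\ge(b/(b-a))^L$. Cauchy's estimate yields $|\pi_r|\le8^Lb^{-r}$.

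By Lemma 1(ii), the quantity $S(\hat\varphi)$ defined there is at most $2e^L/\sqrt k$ with probability at least $3/4$. Let $k\ge C^L\kappa_L/d^2$. Because $\kappa_L/d^2\ge\kappa_2/N^2\ge1/2$, this bound is at most $1/2$ for large $C$. Lemma 1(i) then gives
$$\mathcal E\le2L(64e)^L\sqrt{\kappa_L/k}<\varepsilon d/3,$$
provided that $C=C(\varepsilon)$ is large enough.

**Lower bound.** Put $q=\lceil8L/\varepsilon\rceil$ and $J=\lceil d/q\rceil$, and write $d=d_1+\dots+d_J$ with $1\le d_i\le q$. Let $\mathbf x^i,\mathbf y^i$ be the lists that Lemma 2 provides for $d_i$. Their power sums agree for $r<L$. For $r\ge L$, they differ by at most $q(8b)^r\le(72b/\varepsilon)^r$. Since $d\le(1-\varepsilon)\Delta_{L-1}\le N$,
$$\sum_i|\mathbf x^i|\le\frac{d(1+\tau_{L-1})}2+2L\Big(\frac dq+1\Big)\le(1-\varepsilon)N+\frac{3\varepsilon N}8.$$

Let $t=(a+b)/2$ and $M=\lceil\varepsilon N/2\rceil$. Then $2L+1\le M\le9\varepsilon N/16$ and $Mt(1-t)\ge\varepsilon^2Nb/8$. For $0\le i\le J$, let $\mathbf p^{(i)}$ consist of $\mathbf x^1,\dots,\mathbf x^i$, of $\mathbf y^{i+1},\dots,\mathbf y^J$, and of $M$ copies of $t$. All these configurations lie in $\mathcal M_N(a,b)$, and $|\mathbf p^{(J)}|-|\mathbf p^{(0)}|=d$.

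Convolution with a common law does not increase $H$. Lemma 3 therefore bounds the squared Hellinger distance between consecutive configurations by $C^L/\kappa_L$. As $J\le d$, the triangle inequality gives
$$H^2\big(P_{\mathbf p^{(0)}},P_{\mathbf p^{(J)}}\big)\le d^2C^L/\kappa_L.$$
The assertion follows from (2.2). ∎

### Proof of Theorem 2

We have $a\le1-\varepsilon/2$, so Theorem 1 applies with $\varepsilon/2$. Moreover, $\gamma=2\operatorname{artanh}\sqrt{a/b}$ is bounded above and is at least $2N^{-1+\varepsilon/2}$. Put $\bar L=\lceil2\gamma^{-1}\log N\rceil=o(N)$. Throughout, $N$ is large.

We first show that for each constant $B\ge1$ there is an integer $J\le\bar L$ with $\gamma J=O(1)$ and
$$\kappa_{L+J}\ge B^{L+J}(N/b)^3\kappa_L\qquad\text{for }0\le L\le\bar L.\tag{3.3}$$
Indeed, for $j\le2\bar L$ we have $\kappa_{j+1}/\kappa_j=N/(b(j+1))\ge(N/b)^{\varepsilon/4}$. Also, $B^{2\bar L}\le N^{B'/\gamma}$ for a constant $B'$. Hence $J=\lceil(4/\varepsilon)(3+B'/\gamma)\rceil$ has the required properties.

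*(i)* Take $B$ to be the constant of Theorem 1. If $\ell\le J$, the upper bound follows from $d^*(k)\le N$. Otherwise let $L=\min(\ell-J,\bar L)$. By (3.3), $B^L\kappa_L\le\kappa_\ell\le k$, and Theorem 1(i) gives
$$d^*(k)\le\lceil2\Delta_L\rceil\le2+8e^{\gamma J}Ne^{-\gamma\ell}.$$

For the lower bound, let $L=\ell+1+J$ and $d=\lfloor\Delta_{L-1}/2\rfloor$. If $d\ge1$, then $e^{(L-1)\gamma}\le2N$ and hence $L\le\bar L$. In this case, Theorem 1(ii) and (3.3) give
$$k^*(d)\ge B^{-L}\kappa_L/N^2\ge\kappa_{\ell+1}>k.$$
Whether or not $d\ge1$, it follows that
$$d^*(k)\ge d+1\ge\max\big(1,\tfrac12e^{-\gamma J}Ne^{-\gamma\ell}\big).$$

*(ii)* Take $d=1$. Apply Theorem 1(i) with $L=\lceil\gamma^{-1}\log(8N)\rceil$ and Theorem 1(ii) with $L=\lfloor\gamma^{-1}\log(N/2)\rfloor+1$. Both values are $(1+o(1))\gamma^{-1}\log N$, and for both
$$\log(C^{\pm L}\kappa_L)=L\log\frac N{bL}+O(L)=(1+o(1))\,L\log(\gamma N/b).$$

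*(iii)* Fix a small $\eta>0$ and use it in place of $\varepsilon$ in Theorem 1. Part (i) of that theorem gives $d^*(k)\le\lceil(1+\eta)\Delta_L\rceil$ for large $N$; for $L=0$ this is trivial. Part (ii), applied with $L+1$, gives $d^*(k)>\lfloor(1-\eta)\Delta_L\rfloor$. Finally, $\Delta_L/N=1/\cosh^2(L\gamma/2)$. ∎

### Auxiliary results for Poisson binomial random variables

**Lemma 1.** *Let $\mathbf p$ have at most $N$ entries, all at most $b$. Let $1\le L\le N$ and $R=\sqrt{L/(4Nb)}$. For a polynomial $\psi$ with $\psi(0)=1$, let $S(\psi)^2$ be the mean of $|\psi/\varphi_{\mathbf p}-1|^2$ over the circle $|z|=R$.*

*(i) If $S(\psi)\le1/2$, then $|s_r(\psi)-s_r(\mathbf p)|\le8^Lb^r\sqrt{\kappa_L}\,S(\psi)$ for $1\le r\le L$.*

*(ii) $\mathbb E_{\mathbf p}[S(\hat\varphi)^2]\le e^{2L}/k$.*

*(iii) If $\mathbf p'$ is any configuration with $H:=H(P_{\mathbf p},P_{\mathbf p'})\le be^{-L}/4$, then $S(\varphi_{\mathbf p'})\le2e^LH\le1/2$.*

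Part (iii) places no restriction on the length or the entries of $\mathbf p'$. This is what allows the posterior to adapt.

*Proof.* (i) Since $bR\le1/2$, the function $D=\psi/\varphi_{\mathbf p}-1$ is analytic on $|z|\le R$, and $D(0)=0$. Parseval's identity and the Cauchy–Schwarz inequality give $|D|\le S(\psi)$ on $|z|\le R/2$. On this disc, therefore, $|\log(1+D)|\le2S(\psi)$. By (3.1) and Cauchy's estimate,
$$|s_r(\psi)-s_r(\mathbf p)|\le2r\,S(\psi)(2/R)^r=2r\,S(\psi)(4b)^r\Big(\frac N{bL}\Big)^{r/2}.$$
Now use $2L\le2^L$, $N/(bL)\ge1$ and $(N/(bL))^L\le\kappa_L$.

(ii) Let $\lambda$ and $\lambda'$ be the means of $P_{\mathbf p}$ and of another law $P_{\mathbf p'}$. Suppose that
$$|\lambda'-\lambda|\le\min(Nb,\sqrt{Nb}).\tag{3.4}$$
For $|z|=R$, the inequality $1+x\le e^x$ gives
$$\mathbb E_{\mathbf p'}|1+z|^{2X}\le\exp\big(\lambda'(2\operatorname{Re}z+R^2)\big).$$
Since $|\log(1+w)-w|\le|w|^2$ for $|w|\le1/2$, we also have $|\varphi_{\mathbf p}(z)|\ge\exp(\lambda\operatorname{Re}z-L/4)$. By (3.4), $|\lambda'-\lambda|R\le L/2$ and $\lambda'R^2/2\le L/4$. Therefore
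$$\big(\mathbb E_{\mathbf p'}|1+z|^{2X}\big)^{1/2}\le e^L|\varphi_{\mathbf p}(z)|.\tag{3.5}$$
The case $\mathbf p'=\mathbf p$ proves (ii), because $\hat\varphi(z)$ is an average of $k$ independent variables with mean $\varphi_{\mathbf p}(z)$.

(iii) For any complex function $f$, the Cauchy–Schwarz inequality gives
$$|\mathbb E_{\mathbf p}f-\mathbb E_{\mathbf p'}f|\le H\big((\mathbb E_{\mathbf p}|f|^2)^{1/2}+(\mathbb E_{\mathbf p'}|f|^2)^{1/2}\big).\tag{3.6}$$
The variance of a Poisson binomial law is at most its mean. Taking $f=X-\lambda$ and $\delta=|\lambda'-\lambda|$, we obtain
$$\delta\le H\Big(2\sqrt{Nb}+\frac{\delta}{2\sqrt{Nb}}+\delta\Big).$$
Since $H\le\frac14\min(1,\sqrt{Nb})$, this implies $\delta\le\frac{16}5H\sqrt{Nb}$, so (3.4) holds. Now apply (3.6) to $f=(1+z)^X$ and use (3.5) for both laws. ∎

The rounding step in the next lemma is the classical solution of Markov's moment problem; see Krein and Nudelman (1977). We include the argument.

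**Lemma 2.** *For all $L,d\in\mathbb N$ there are lists $\mathbf x,\mathbf y$ with entries in $[a,b]$, where $\mathbf y$ may be empty, such that*
$$|\mathbf x|-|\mathbf y|=d,\qquad|\mathbf x|+|\mathbf y|\le d\tau_{L-1}+2L+1,$$
*$s_r(\mathbf x)=s_r(\mathbf y)$ for $1\le r<L$, and $|s_r(\mathbf x)-s_r(\mathbf y)|\le d(8b)^r$ for $r\ge L$.*

*Proof.* For $L=1$, take $d$ copies of $a$ and the empty list.

Let $L\ge2$. The polynomial $T_{L-1}\big(\frac{a+b-2t}{b-a}\big)$ takes the values $(-1)^i$ at points $a=t_0<\dots<t_{L-1}=b$. The Lagrange weights $w_i=\prod_{j\ne i}t_j/(t_j-t_i)$ have sign $(-1)^i$ and satisfy $\sum_iw_iQ(t_i)=Q(0)$ whenever $\deg Q<L$. In particular, $\sum_iw_i=1$ and $\sum_i|w_i|=\tau_{L-1}$.

The step function $\xi(t)=d\sum_{i:t_i>t}w_i$ equals $d$ on $[0,a)$ and vanishes on $[b,\infty)$. It satisfies
$$\int_0^\infty rt^{r-1}\xi(t)\,dt=d\sum_iw_it_i^r=0\qquad(1\le r<L).\tag{3.7}$$
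We replace $\xi$ by an integer-valued function with the same properties.

Consider the set of moment vectors $(\int_a^bt^jf(t)\,dt)_{0\le j<L}$, where $f$ ranges over the measurable functions $[a,b]\to[0,1]$. This set is convex, and it is compact by weak\* compactness. Among all $f$ whose moments of order $0,\dots,L-2$ equal those of $\xi-\lfloor\xi\rfloor$, choose one with the largest moment of order $L-1$. Its moment vector is a boundary point of the set. A supporting hyperplane yields a non-zero polynomial $Q$ of degree less than $L$ such that $f$ maximizes $\int Qf$ over all $0\le f\le1$. Hence $f=\mathbf 1(Q>0)$ almost everywhere on $[a,b]$.

Extend $f$ by zero and take its right-continuous version, which has at most $L+1$ jumps. Then $\zeta=\lfloor\xi\rfloor+f$ is an integer-valued step function. It equals $d$ on $[0,a)$, vanishes on $[b,\infty)$, and satisfies $\int_0^\infty rt^{r-1}\zeta(t)\,dt=0$ for $1\le r<L$ by (3.7). Its total variation is at most $(d\tau_{L-1}+L)+(L+1)$.

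Let $\mathbf x$ list the locations of the downward jumps of $\zeta$ and $\mathbf y$ those of the upward jumps, each repeated according to the size of the jump. Then $|\mathbf x|-|\mathbf y|=d$, the sum $|\mathbf x|+|\mathbf y|$ is the total variation of $\zeta$, and
$$s_r(\mathbf x)-s_r(\mathbf y)=\int_0^\infty rt^{r-1}\zeta(t)\,dt.$$
This proves all claims but the last.

For $r\ge L$, write $t^r=t\sum_j\binom{r-1}ja^{r-1-j}(t-a)^j$. The terms with $j\le L-2$ have degree less than $L$ and vanish at zero, so they do not contribute to $s_r(\mathbf x)-s_r(\mathbf y)$. On $[a,b]$, the remaining terms are non-negative and sum to at most $2^{r-1}b^r((b-a)/b)^{L-1}$. Since $\tau_{L-1}\le(2\cosh\gamma)^{L-1}\le(4b/(b-a))^{L-1}$, we conclude that
$$|s_r(\mathbf x)-s_r(\mathbf y)|\le(d\,4^{L-1}+2L+1)\,2^{r-1}b^r\le d(8b)^r.\qquad∎$$

The last lemma uses an expansion in Krawtchouk polynomials, in the spirit of Roos (2000). The two laws have different supports, so their $\chi^2$-divergence may be infinite. We therefore bound the terms of order $L$ to $2L$ in the $\chi^2$ sense and the remainder in total variation.

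**Lemma 3.** *Let $L\in\mathbb N$, $A\ge1$ and $\eta>0$. Let $\mathbf x,\mathbf y$ be lists in $(0,b]$ with $s_r(\mathbf x)=s_r(\mathbf y)$ for $1\le r<L$ and $|s_r(\mathbf x)-s_r(\mathbf y)|\le(Ab)^r$ for $r\ge L$. Suppose that $t\in(0,b]$ and $M\in\mathbb N$ satisfy*
$$M\ge2L+1,\qquad M+\max(|\mathbf x|,|\mathbf y|)\le N,\qquad Mt(1-t)\ge\eta Nb.$$
*Then, for a constant $C=C(A,\eta)$,*
$$H^2\big(P_{\mathbf x}*\mathrm{Bin}(M,t),\,P_{\mathbf y}*\mathrm{Bin}(M,t)\big)\le C^L/\kappa_L.$$

*Proof.* Denote the two laws by $P'$ and $P$, in this order. Put $v=t(1-t)$, $\rho=1/(3Ab)$ and
$$\omega=\frac{2L+1}{Mv\rho^2}\le\frac{27A^2}{\eta}\cdot\frac{bL}N.$$
Since $(bL/N)^L\le e^L/\kappa_L$ and $(N+1)\omega\le54A^2L/\eta$, it is enough to prove
$$H^2(P,P')\le4\omega^L+6\sqrt{N+1}\,\omega^{L+1/2}.\tag{3.8}$$
This is trivial for $\omega>1$, so assume $\omega\le1$.

*Expansion.* Substitute $u=z/(1+tz)$, that is, $z=u/(1-tu)$. By (3.1),
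$$\frac{\varphi_{\mathbf x}(z)}{\varphi_{\mathbf y}(z)}=1+\sum_{r\ge L}c_ru^r\quad\text{for }|u|\le\rho,\qquad\text{where}\quad\sum_{r\ge L}|c_r|\rho^r\le1.\tag{3.9}$$
Indeed, this series is majorized coefficientwise by $\exp(\sum_{r\ge1}(Abz)^r/r)=1/(1-Abz)$, viewed as a power series in $u$. At $u=\rho$ we have $z\le1/(2Ab)$, so the majorant is at most $2$.

*Main term.* Realize $X\sim P$ as $X_{\mathbf y}+Y_1+\dots+Y_M$, with independent $X_{\mathbf y}\sim P_{\mathbf y}$ and $Y_i\sim\mathrm{Bernoulli}(t)$. Define
$$Z_r=\binom Mr^{-1}\sum_{|I|=r}\ \prod_{i\in I}\frac{Y_i-t}v,\qquad Z=\sum_{r=L}^{2L}c_rZ_r,\qquad\mu(j)=\mathbb E[Z\,\mathbf 1(X=j)],$$
where $I$ runs over subsets of $\{1,\dots,M\}$. The $Z_r$ are orthogonal, and $\mathbb EZ_r^2=\binom Mr^{-1}v^{-r}\le(r/(Mv))^r$. By Jensen's inequality and (3.9),
$$\sum_{j:P(j)>0}\frac{\mu(j)^2}{P(j)}\le\mathbb EZ^2\le\sum_{r=L}^{2L}(c_r\rho^r)^2\omega^r\le\omega^L.\tag{3.10}$$

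*Remainder.* Let $\nu=P'-P-\mu$. Since $\mathbb E[(1+z)^{Y_i}(Y_i-t)/v]=z$,
$$\sum_j\nu(j)(1+z)^j=(1+tz)^MF(z),\qquad F=\varphi_{\mathbf x}-\varphi_{\mathbf y}\Big(1+\sum_{r=L}^{2L}c_ru^r\Big).$$
Let $|1+z|=1$ and $1+tz\ne0$. Then $|\varphi_{\mathbf x}|\le1$ and $|\varphi_{\mathbf y}|\le1$. By (3.9), $|F|\le(|u|/\rho)^{2L+1}$ if $|u|\le\rho$, and $|F|\le2+(|u|/\rho)^{2L}$ otherwise. In both cases $|F|\le3(|u|/\rho)^{2L+1}$.

On the same circle, $|1+tz|^2=1-v|z|^2$. This gives
$$|1+tz|^{-2M}=(1+v|u|^2)^M\ge\binom M{2L+1}(v|u|^2)^{2L+1}.$$
Hence $|(1+tz)^MF(z)|\le3\omega^{L+1/2}$. As $\nu$ is supported on $\{0,\dots,N\}$, Parseval's identity and the Cauchy–Schwarz inequality yield
$$\sum_j|\nu(j)|\le3\sqrt{N+1}\,\omega^{L+1/2}.\tag{3.11}$$

*Conclusion.* At points where $|\mu|>|\nu|$, we have $P>0$ and $(\sqrt{P'}-\sqrt P)^2\le4\mu^2/P$. At all other points, $(\sqrt{P'}-\sqrt P)^2\le|P'-P|\le2|\nu|$. Thus (3.10) and (3.11) imply (3.8). ∎

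# Supplement

## A. Proof of Theorem 3

We use Theorem 3 of Daskalakis and Papadimitriou (2015). It states that if two lists in $[0,1/2]^n$ have equal power sums of orders $1,\dots,j$, where $j\le n$, then their Poisson binomial laws are within total variation distance $13(j+1)^{1/4}2^{-(j+1)/2}$. By symmetry, the same holds in $[1/2,1]^n$.

The following consequence is essentially due to Diakonikolas, Kane and Stewart (2016). We need a version that preserves the lower bound on the entries.

**Lemma 4.** *For $k\ge2$ there is $D=O(\log k)$ such that every $\mathbf p\in[p_*,1]^n$ admits some $\tilde{\mathbf p}\in[p_*,1]^n$ with at most $D$ distinct entries and $\mathrm{TV}(P_{\mathbf p},P_{\tilde{\mathbf p}})\le k^{-2}$.*

*Proof.* Choose $j=O(\log k)$ so that the bound above is at most $k^{-2}/2$. Treat the entries up to $1/2$ and the entries above $1/2$ separately, and leave a group unchanged if it has at most $j$ entries.

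Otherwise, let its entries vary in the corresponding closed subinterval of $[p_*,1]$, and maximize $s_{j+1}$ while keeping $s_1,\dots,s_j$ fixed. Suppose a maximizer had $j+1$ distinct interior entries. The Jacobian of $(s_1,\dots,s_{j+1})$ with respect to these entries would be an invertible matrix of Vandermonde type, so $s_{j+1}$ could be increased. Hence a maximizer has at most $j+2$ distinct entries, and $D=2j+4$ suffices. ∎

*Proof of Theorem 3.* Write $P_0=P_{\mathbf p^0}$, $L=2m+1$ and $h=C_1\Lambda/\sqrt k$, where $C_1=C_1(\alpha,\beta)\ge8$ is chosen below. Since $\kappa_L\ge\kappa_2=n_0^2/(2b^2)$, the assumption $\delta_m\le n_0$ implies
$$h\le be^{-L}/4\tag{A.1}$$
if $C$ is large in terms of $C_1$. We first show that
$$\mathbb E_{\mathbf p^0}\big[\Pi\big(H(P_{\mathbf p},P_0)>h\mid\mathbf X^k\big)\big]\le5/k.\tag{A.2}$$
This step follows standard lines; see Walker (2004) and Ghosal and van der Vaart (2017). We use $\Lambda\ge1$, as well as the coupling bound $\mathrm{TV}(P_{\mathbf p},P_{\mathbf p'})\le\sum_j|p_j-p_j'|$ for lists of equal length.

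**Prior mass.** Let $\mathcal B=\{\mathbf p:\mathrm{TV}(P_{\mathbf p},P_0)\le2k^{-2}\}$, and let $\tilde{\mathbf p}$ approximate $\mathbf p^0$ as in Lemma 4.

Given $n=n_0$, the sizes of the groups of tied $p_j$ are distributed as the cycle lengths of a uniform random permutation. They equal the multiplicities of $\tilde{\mathbf p}$ with probability at least $n_0^{-2D}$. Given the groups, their values are independent and uniform on $[p_*,1]$. Each lies within $(n_0k^2)^{-1}$ of its target with probability at least $(n_0k^2)^{-1}$. Hence
$$\Pi(\mathcal B)\ge\beta n_0^{-\alpha}(n_0^3k^2)^{-D}\ge e^{-C_2\Lambda^2}.$$

For a set $\mathcal C$ of configurations, put
$$I(\mathcal C)=\int_{\mathcal C}\prod_{i=1}^k\frac{P_{\mathbf p}(X_i)}{P_0(X_i)}\,d\Pi(\mathbf p),$$
and let $I$ be the same integral over all configurations. The mixture $\bar P=\int P_{\mathbf p}^k\,d\Pi(\mathbf p\mid\mathcal B)$ satisfies $\mathrm{TV}(\bar P,P_0^k)\le2/k$. The event $\bar P/P_0^k<1/2$ thus has $P_0^k$-probability at most $4/k$. Outside this event,
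$$I\ge\tfrac12e^{-C_2\Lambda^2}.\tag{A.3}$$

**Covering.** Let $N_1=\lceil8n_0/p_*\rceil$. If $|\mathbf p|>N_1$, then $P_{\mathbf p}$ has mean at least $8n_0$. By Chebyshev's inequality it belongs to $\{P:P(X>n_0)\ge1/2\}$. Every law in this set satisfies $H^2(P,P_0)\ge1/2$.

If $|\mathbf p|\le N_1$, apply Lemma 4 and round the entries to a grid of mesh $(N_1k^2)^{-1}$. This changes the law by at most $2k^{-2}$ in total variation, and hence by at most $2/k$ in Hellinger distance. At most $((N_1+1)(N_1k^2+2))^D$ laws arise in this way.

Since $4/k\le h/2$, the laws $P_{\mathbf p}$ with $H(P_{\mathbf p},P_0)>h$ are covered by at most $e^{C_3\Lambda^2}$ sets. Each of these sets is closed under mixtures and has Hellinger distance at least $h/2$ from $P_0$.

Let $\mathcal C$ consist of the configurations whose laws lie in one such set. Each new observation multiplies $I(\mathcal C)$ by the ratio of a predictive law to $P_0$, and this predictive law lies in the same set. Successive conditioning gives
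$$\mathbb E_{\mathbf p^0}\sqrt{I(\mathcal C)}\le(1-h^2/8)^k.$$
Since $\Pi(\mathcal C\mid\mathbf X^k)\le\sqrt{I(\mathcal C)/I}$, inequality (A.3) bounds the left side of (A.2) by
$$4/k+\sqrt2\exp\big((C_3+C_2/2-C_1^2/8)\Lambda^2\big).$$
For large $C_1$, this proves (A.2).

**Posterior bound.** Let $\mathbf p\in[p_*,1]^n$ satisfy $H(P_{\mathbf p},P_0)\le h$. Let $Q(t)=1+\sum_{r=1}^LQ_rt^r$ be a polynomial whose zeros all lie in $[p_*,1]$. Then $\sum_r|Q_r|b^r\le(2K)^L$. By (A.1) and Lemma 1(i) and (iii),
$$\Big|\sum_{r=1}^LQ_r\big(s_r(\mathbf p)-s_r(\mathbf p^0)\big)\Big|\le2(16eK)^L\sqrt{\kappa_L}\,h\le\delta_m$$
for large $C$. Equivalently,
$$\Big|(n-n_0)-\sum_jQ(p_j)+\sum_jQ(p_j^0)\Big|\le\delta_m.$$

We now choose polynomials of constant sign, as in the Chebyshev–Markov inequalities. Let $t_1,\dots,t_m$ attain the minimum in $\chi_m$. The polynomial $Q(t)=\prod_i(1-t/t_i)^2$ is non-negative and gives $n-n_0\ge-\chi_m-\delta_m$. The polynomial $Q(t)=(1-t/p_*)\prod_i(1-t/t_i)^2$ is non-positive on $[p_*,1]$ and gives $n-n_0\le K\chi_m+\delta_m$. Together with (A.2), this proves the theorem. ∎

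*Proof of Corollary 1.* Under the assumptions of (ii), we have $\chi_m=0$ and $\Lambda=O(\log k)$. Hence $\delta_m\to0$, and the claim follows.

For (i), put $N=n_0$ and apply (3.3) with a constant $B\ge(CK)^2$. Since $\gamma$ is fixed, $J$ is a constant. Set $\ell_0=J+3$, and let $L=2m+1$ be the largest odd number not exceeding $\min(\ell-J,\bar L)$.

We have $k\ge\kappa_{L+J}$, and $\Lambda^2/k$ is decreasing in $k$ on this range. At $k=\kappa_{L+J}$ we have $\Lambda=O(\log^2(N/b))$. For large $N$ it follows that
$$\delta_m^2\le B^L(N/b)\,\kappa_L/\kappa_{L+J}\le1/4.$$
Taking the $t_i$ to be the zeros of the degree $m$ Chebyshev polynomial of $[a,b]$ gives $\chi_m\le N/\tau_m^2\le4Ne^{-2m\gamma}$. Because $n-n_0$ is an integer, the bound of Theorem 3 implies
$$|n-n_0|\le8KNe^{-2m\gamma}.$$

If $\ell-J\ge\bar L$, the right side is less than one, and so $n=n_0$. Otherwise $2m\ge\ell-J-2$, and the right side is at most $C'Ne^{-\gamma\ell}$. The last assertion of (i) follows from $\kappa_L\le(N/b)^L$, which shows that $Ne^{-\gamma\ell}\to0$ under the stated condition on $k$. ∎

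## B. Proof of Theorem 4

Equality of power sums is invariant under scaling. We therefore construct the lists in $[\theta,1]$ and multiply them by $b$ afterwards.

### Part (i)

Put $L=\lfloor(1-\eta/2)\gamma^{-1}\log n\rfloor$, $w=1-\theta$ and $h=w/(16L^2)$. Let $\mathbf y=(U_j)_{j\le n/2}$. Below, $c$ denotes positive constants that may change from line to line.

Since $L=O(\log n)$, the Dvoretzky–Kiefer–Wolfowitz inequality shows that two events hold with probability tending to one:

- Every subinterval of $[\theta,1]$ of length $2h$ contains at least $cn/L^2$ entries of $\mathbf y$.
- At least $cn$ indices $j>n/2$ satisfy $U_j\le(1+\theta)/2$.

We work on their intersection.

**Matching the power sums.** We adapt the degree argument that Bondarenko, Radchenko and Viazovska (2013) used for spherical designs. Let $\mathcal P$ be the space of real polynomials of degree less than $L$, with the supremum norm on $[\theta,1]$. For $\|Q\|\le1$, define
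$$x_j(Q)=y_j+hQ(y_j)\,\mathbf 1(\theta+h\le y_j\le1-h)\in[\theta,1].$$
Define a linear functional on $\mathcal P$ by
$$F_Q(V)=\int_0^\theta V(t)\,dt+\sum_j\int_{y_j}^{x_j(Q)}V(t)\,dt.$$
It depends continuously on $Q$. We claim that $F_Q(Q)>0$ whenever $\|Q\|=1$.

By Markov's inequality for polynomials, $|Q'|\le2L^2/w$ on $[\theta,1]$. Between $y_j$ and $x_j(Q)$, the polynomial $Q$ therefore differs from $Q(y_j)$ by at most $|Q(y_j)|/8$. Each $y_j\in[\theta+h,1-h]$ thus contributes at least $hQ(y_j)^2/2$ to $F_Q(Q)$, and the other entries contribute zero.

The same derivative bound shows that $|Q|\ge1/2$ on a subinterval of $[\theta,1]$ of length $4h$. This interval meets $[\theta+h,1-h]$ in length at least $2h$. The sum in $F_Q(Q)$ is therefore at least $cn/L^4$.

By the extremal property of Chebyshev polynomials, $|Q|\le\tau_{L-1}\le n^{1-\eta/2}$ on $[0,\theta]$. The claim follows for large $n$.

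Identify $\mathcal P$ with its dual through an inner product. By the claim, the straight-line homotopy from $Q\mapsto F_Q$ to the identity has no zero on the unit sphere. The map thus has Brouwer degree one, and $F_Q=0$ for some $Q$ in the unit ball.

Let $\mathbf x$ consist of the points $x_j(Q)$ and the additional point $\theta$. Evaluating $F_Q$ at $V(t)=rt^{r-1}$ shows that $s_r(\mathbf x)=s_r(\mathbf y)$ for $1\le r\le L$.

**Hellinger bound.** Obtain $\mathbf p'$ from $\mathbf p$ by replacing $b\mathbf y$ with $b\mathbf x$. For $r>L$, the power sums of these two lists differ by at most $nb^r\le(Ab)^r$, where $A=e^{2\gamma}\ge n^{1/(L+1)}$.

To apply Lemma 3, we extract a binomial component from the trials common to $\mathbf p$ and $\mathbf p'$. Let $\pi=w/2$. If $a\le p_j\le1-\pi$, then
$$\mathrm{Bernoulli}(p_j)=\pi\,\mathrm{Bernoulli}(a)+(1-\pi)\,\mathrm{Bernoulli}\Big(\frac{p_j-\pi a}{1-\pi}\Big).$$
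This applies to at least $cn$ of the common trials. Conditionally on the mixture labels, the sum of the common trials contains an independent $\mathrm{Bin}(M,a)$ summand. We have $M\ge cn$ except with probability $e^{-cn}$. Moreover, $a(1-a)\ge\theta(1-\theta)b$.

Apply Lemma 3 with $N=n+1$ and with $L+1$ in place of $L$. By joint convexity of $H^2$,
$$H^2(P_{\mathbf p},P_{\mathbf p'})\le C^{L+1}(L+1)!\,(b/n)^{L+1}+2e^{-cn}.$$
The logarithm of the first term is $-(1-\eta/2+o(1))\gamma^{-1}\log(n)\log(n/b)$. The second term is negligible because $\log(1/b)=O(\log n)$. ∎

### Part (ii)

Let $\mathcal V$ be the $2m$-dimensional space of polynomials $W$ with $\deg W\le2m$ and $W(0)=0$. For $\xi,v\in\mathbb R^m$ and $\sigma\in\mathbb R$, consider the equations
$$\sum_{i=1}^m\Big(\frac{W(\xi_i+\sqrt{v_i})+W(\xi_i-\sqrt{v_i})}2-W(u_i)\Big)+\sigma W(\theta)=0\qquad\text{for all }W\in\mathcal V.\tag{B.1}$$
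The left side is a polynomial in $(\xi,v,\sigma)$ and vanishes at $(u,0,0)$. At this point, its derivatives with respect to $\xi_i$ and $v_i$ are $W'(u_i)$ and $W''(u_i)/2$. By Hermite interpolation of $W'$, these $2m$ functionals form a basis of the dual of $\mathcal V$. The implicit function theorem provides a smooth solution $(\xi(\sigma),v(\sigma))$ for $\sigma$ near zero.

Differentiate (B.1) at $\sigma=0$ and insert
$$W_i(t)=\int_0^t2(s-u_i)\prod_{j\ne i}\Big(\frac{s-u_j}{u_i-u_j}\Big)^2ds.$$
This gives $v_i'(0)=-W_i(\theta)$, which is positive because $\theta<u_i$. We can therefore fix an integer $q$ such that, at $\sigma=1/(2q)$, all points $\xi_i\pm\sqrt{v_i}$ are real and lie in $(\theta,1)$.

Let $\mathbf y$ contain $2q$ copies of each $u_i$. Let $\mathbf x$ contain $q$ copies of each point $\xi_i\pm\sqrt{v_i}$, together with $\theta$. Then $|\mathbf x|=|\mathbf y|+1$, and by (B.1) the power sums of the two lists agree for $1\le r\le2m$.

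Take $M_0=4q+4m+3$, and obtain $\mathbf p'$ from $\mathbf p$ by replacing $b\mathbf y$ with $b\mathbf x$. Let $t$ be the most frequent value in $\mathbf p$. The two configurations share $M\ge\max(n/(2m),4m+3)$ further copies of $t$, and $t(1-t)\ge\theta(1-u_m)b$. Lemma 3, applied with $N=n+1$, $L=2m+1$ and $A=2mq+1$, gives
$$H^2(P_{\mathbf p},P_{\mathbf p'})\le C(b/n)^{2m+1}.\qquad∎$$
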